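# A one-identity proof of the ancestral-process theorem for a moving optimum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Forien, Garnier and Patout associate with a travelling mutation–selection equilibrium a Feller semigroup on $C_b(\mathbb R)$ that is dual to the neutral fractions of the population. We give a self-contained proof of their theorem in about a page. It rests on one identity, the fundamental theorem of calculus along a compound Poisson path. Conservation of mass, the generator and the duality follow by substitution. We also identify the exact domain of the generator, prove uniqueness, and show that two stronger readings of "Feller" are false.

## 1. The theorem

Fix $\beta,c,\lambda>0$, a mortality rate $\mu$, and a probability density $k$ on $\mathbb R$ (the mutation kernel $K_\sigma$ of [FGP]). Put

$$a=\beta-\lambda-\mu,\qquad Bf=\beta(k*f-f)+af .$$

We assume only the following.

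- **(H1)** The function $a$ is continuous, and $a\le\bar a$ for a constant $\bar a\ge0$.
- **(H2)** The equilibrium $F$ is positive, integrable and $C^1$, and $cF'+BF=0$.

Both hold in [FGP], where $\mu$ is convex with a minimum and (H2) is the equation of the travelling pulse. As there, $F$ is given. The operator of interest is

$$\mathcal A\psi=c\psi'+J\psi,\qquad J\psi=\frac{\beta}{F}\big[k*(F\psi)-(k*F)\psi\big].$$

The difficulty is that its jump rate $\beta(k*F)/F$ may be unbounded.

**Conventions.** We write $\|\cdot\|$ for the sup norm and $u_t=u(t,\cdot)$. The space $C_b^1$ consists of the bounded $C^1$ functions with bounded derivative.

A *Feller semigroup on $C_b$* is a semigroup of probability kernels $(M_t)_{t\ge0}$, with $M_0=\mathrm{Id}$, such that $(t,z)\mapsto M_t\psi(z)$ is continuous for every $\psi\in C_b$. Its *generator* is the pointwise limit of $(M_t\psi-\psi)/t$ as $t\downarrow0$. The domain consists of the $\psi\in C_b$ for which this limit exists and is continuous.

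A *neutral fraction* is a Borel function $v(t,z)$ with $0\le v\le F$ that solves

$$(\partial_t-c\partial_z)v=Bv. \tag{1}$$

We read (1) along characteristics: for every $x$, the map $t\mapsto v(t,x-ct)$ is an indefinite integral of $Bv_t(x-ct)$. This includes all classical solutions. It also allows the discontinuous initial data $F\mathbf 1_I$, with $I$ an interval, used in [FGP].

**Theorem 1** ([FGP, Theorem 1.1]).

1. *$\mathcal A$ generates a Feller semigroup $(M_t)$ on $C_b(\mathbb R)$. The domain of the generator is exactly $C^1\cap C_b$. Moreover, $\frac{d}{dt}M_t\psi=M_t\mathcal A\psi$ pointwise for $\psi\in C_b^1$.*

2. *For every neutral fraction $v$, all $z\in\mathbb R$ and all $0\le s\le t$,*
$$v(t,z)=F(z)\,M_{t-s}\!\left(\frac{v_s}{F}\right)(z).$$
*Equivalently, the Markov process $Y$ with semigroup $M$, called the ancestral process, satisfies*
$$\frac{v(t,z)}{F(z)}=\mathbb E_z\left[\frac{v(s,Y_{t-s})}{F(Y_{t-s})}\right].$$

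## 2. Previous work and what is new

**The original proof.** Forien, Garnier and Patout [FGP] apply the Hille–Yosida theorem to $\mathcal A$. The central step is to solve $\theta\psi-\mathcal A\psi=g$. They deduce this from a corresponding statement for $c\partial_z+B$, for which they cite [BCG]. They then differentiate $M_{t-s}(v_s/F)$ in $s$, which requires $v_s/F$ to lie in the domain of the generator. The argument also needs a change of functional setting, because it asserts strong continuity on $C_b$, which never holds (Section 5).

**Time reversal.** Henry, Méléard and Tran [HMT] obtain the semigroup as the large-population limit of ancestral lineages, following the diffusive case in [CHMT]. They give the formula (2) that we take as our definition. Their route uses duality of semigroups, many-to-one formulas and the theory of time reversal, under a lower bound and moment conditions on the kernel. Deangeli Bravo [DB] extends this approach beyond stationarity, using Nagasawa's reversal theorem. These papers also prove limit theorems for finite populations, which we do not address.

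**Standard ideas.** The representation by weighted paths is the Feynman–Kac formula [K], and conjugation by $F$ is Doob's transform [D]. Palmowski and Rolski [PR] study such changes of measure for general Markov processes, assuming that the density is a true martingale. The unconjugated semigroup can also be built by solving Duhamel's equation, as in [CG]. Test functions that are constant along characteristics appear in [HMT] as well.

**What is new.** The contribution is the reduction of all of Theorem 1 to one elementary identity, Lemma 2, which is a Dynkin formula that we prove in full. The proof needs no generation theorem, resolvent equation, fixed point, adjoint semigroup or time reversal. It needs no estimate of the jump rate and no spatial regularity of the fractions. The reason is that $FJ\psi$ is bounded for every bounded $\psi$, even when $J\psi$ is not.

To my knowledge, the exact domain, the uniqueness statement in Section 4 and the counterexamples in Section 5 are also new for this model.

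## 3. Proof of Theorem 1

**The profile is bounded.** By (H2), $cF'\ge-h$, where $h=\beta k*F+\bar aF$ is integrable. So $cF(z)+\int_0^zh$ is nondecreasing, and $F$ has limits in $[0,\infty]$ at $\pm\infty$. These limits are zero because $F$ is integrable. In particular $F$ is bounded, and

$$\|FJ\psi\|\le2\beta\|F\|\,\|\psi\|.$$

**The semigroup.** Let $T_1<T_2<\cdots$ be a Poisson process of rate $\beta$, and put $T_0=0$. Let $\xi_1,\xi_2,\dots$ be independent of it and of each other, with density $k$. Set

$$X_t=z+ct-\sum_{i\ge1:\,T_i\le t}\xi_i,\qquad W_t=\exp\int_0^ta(X_r)\,dr\le e^{\bar at}.$$

For Borel functions $f,\psi$ such that $f$ and $F\psi$ are bounded, define

$$P_tf(z)=\mathbb E\big[W_tf(X_t)\big],\qquad M_t\psi=\frac{P_t(F\psi)}{F}. \tag{2}$$

Since $X$ has stationary independent increments, $P$ and $M$ are semigroups of positive kernels. The starting point only translates the path, and almost surely no jump occurs at a given time. By bounded convergence, $M_t\psi(z)$ is therefore continuous in $(t,z)$ whenever $F\psi\in C_b$.

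**The identity.** Let $D=\partial_r+c\partial_y$, again read along characteristics: for every $x$, the map $r\mapsto u(r,x+cr)$ is an indefinite integral of $Du(r,x+cr)$.

**Lemma 2.** *If $u,w$ are bounded Borel functions on $[0,t]\times\mathbb R$ with $Du+Bu=w$, then*

$$P_tu_t=u_0+\int_0^tP_rw_r\,dr .$$

*Proof.* Between jumps, $X$ follows a characteristic. The fundamental theorem of calculus gives

$$W_tu(t,X_t)-u(0,z)=\int_0^tW_r\,(Du+au)(r,X_r)\,dr+\sum_{i\ge1:\,T_i\le t}H(T_i,\xi_i),$$

where $H(r,x)=W_r\,[u(r,X_{r-}-x)-u(r,X_{r-})]$. Both $H$ and $Du+au=w-\beta(k*u-u)$ are bounded, so we may take expectations term by term.

An exponential variable $\tau$ of rate $\beta$ satisfies $\mathbb E\,g(\tau)=\beta\,\mathbb E\int_0^\tau g(r)\,dr$ for bounded Borel $g$. Given the first $i-1$ jumps, $H$ agrees with a deterministic function for $r\in(T_{i-1},T_i]$. Taking $\tau=T_i-T_{i-1}$, we see that the $i$-th term of the sum has mean

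$$\beta\,\mathbb E\int_{T_{i-1}\wedge t}^{T_i\wedge t}\int_{\mathbb R} H(r,x)k(x)\,dx\,dr .$$

The whole sum thus has mean $\mathbb E\int_0^tW_r\,\beta(k*u_r-u_r)(X_r)\,dr$. Adding the mean of the first integral proves the lemma. ∎

The rest of the proof consists of substitutions.

**Conservation of mass.** Take $u=F$, so that $w=0$. Then $P_tF=F$, that is, $M_t1=1$. Hence $M$ is a Feller semigroup on $C_b$.

**Duality.** Take $u(r,y)=v(t-r,y)$ on $[0,t-s]\times\mathbb R$. By (1), $w=0$. Hence

$$v_t=P_{t-s}v_s=F\,M_{t-s}(v_s/F),$$

which is part 2.

**The generator.** Take $u=F\varphi$, where $\varphi(r,y)$ and $D\varphi$ are bounded. Since $cF'=-BF$,

$$w=F\,D\varphi+B(F\varphi)-\varphi\,BF=F\,(D\varphi+J\varphi),$$

and this is bounded. So

$$M_t\varphi_t=\varphi_0+\int_0^tM_r(D\varphi+J\varphi)_r\,dr. \tag{3}$$

For $\varphi=\psi\in C_b^1$, this reads

$$M_t\psi=\psi+\int_0^tM_r\mathcal A\psi\,dr. \tag{4}$$

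The integrand is continuous because $F\mathcal A\psi\in C_b$. Thus $\frac d{dt}M_t\psi=M_t\mathcal A\psi$, and the generator equals $\mathcal A$ on $C_b^1$.

To find the exact domain, let $\psi\in C_b$ and write $\psi^x=\psi(\cdot+x)$. Take $\varphi_r=\psi^{c(t-r)}$ in (3). Then $D\varphi=0$, so

$$\frac{M_t\psi(z)-\psi(z)}t=\frac{\psi(z+ct)-\psi(z)}t+\frac1t\int_0^tM_rJ\psi^{c(t-r)}(z)\,dr .$$

The function $(x,y)\mapsto (FJ\psi^x)(y)$ is bounded and continuous. By (2) and bounded convergence, the last term tends to $J\psi(z)$ as $t\downarrow0$. Therefore $\psi$ lies in the domain exactly when it has a continuous right derivative. For a continuous function, this is equivalent to being $C^1$. The generator is then $c\psi'+J\psi=\mathcal A\psi$. This proves Theorem 1. ∎

## 4. Complements

### Uniqueness

The values of $\mathcal A$ on $C_b^1$ already determine the semigroup.

**Proposition 3.** *If $N$ is a Feller semigroup on $C_b$ whose generator $G$ extends $\mathcal A|_{C_b^1}$, then $N=M$.*

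*Proof.* Fix $g\in C_b$ and $\theta>\bar a$, and put

$$\phi=\int_0^\infty e^{-\theta t}N_tg\,dt,\qquad \psi=\int_0^\infty e^{-\theta t}M_tg\,dt .$$

Differentiating $N_s\phi=e^{\theta s}\int_s^\infty e^{-\theta t}N_tg\,dt$ at $s=0$ gives $G\phi=\theta\phi-g$. The same computation and Theorem 1 give $\psi\in C^1$ and $\mathcal A\psi=\theta\psi-g$.

Suppose that $m=\sup F(\phi-\psi)>0$. Since $F$ vanishes at infinity, the supremum is attained at some $z$. Then $f=\psi+m/F$ satisfies $f\ge\phi$, with equality at $z$. Take $\chi_n\in C_c^1$ with $0\le\chi_n\le1$ and $\chi_n=1$ on $[z-n,z+n]$. The functions

$$f_n=\chi_nf+(1-\chi_n)\|\phi\|$$

belong to $C_b^1$ and satisfy $f_n\ge\phi$, with equality at $z$. Hence $G\phi(z)\le\mathcal Af_n(z)$. Since $Ff_n\to Ff$ boundedly, we obtain $G\phi(z)\le\mathcal Af(z)$.

By (H2), $\mathcal A(1/F)=a/F$. The last inequality therefore reads

$$\theta\phi(z)\le\theta\psi(z)+m\,a(z)/F(z).$$

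This gives $\theta m\le\bar a m$, a contradiction. So $\phi\le\psi$, and replacing $g$ by $-g$ gives $\phi=\psi$. Uniqueness of Laplace transforms yields $N_tg=M_tg$. ∎

In particular, the resolvent equation $\theta\psi-\mathcal A\psi=g$ is solved here as a consequence of the theorem.

### Paths of the ancestral process

The functional $Z_t=W_tF(X_t)/F(z)$ is multiplicative and has mean one for every starting point. On $[0,1]$, give $Y$ the law of $X$ weighted by $Z_1$. Restart from $Y_1$ by the same rule, and continue.

On every $[0,T]$, the resulting law is that of $X$ weighted by $Z_T$. So $Y$ is Markov with semigroup $M$, and it inherits the path properties of $X$. It is càdlàg, has finitely many jumps in bounded time, and moves at speed $c$ between jumps.

### Existence of the fractions

Let $v_0$ be Borel with $0\le v_0\le F$, and put $v_t=P_tv_0$. Then $0\le v_t\le P_tF=F$. Fix $x$ and write $E(s,t)=\exp\int_s^t(a(x-cr)-\beta)\,dr$. Conditioning on the first jump gives

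$$v(t,x-ct)=E(0,t)v_0(x)+\beta\int_0^tE(s,t)\,(k*v_s)(x-cs)\,ds .$$

This is the variation-of-constants form of (1). So the fraction with initial value $v_0$ exists, and it is unique by Theorem 1. By monotone convergence, fractions that sum to $F$ at time zero do so at all times.

## 5. Two stronger readings of "Feller" are false

For every $\psi\in C_b$ with $0\le\psi\le1$, the function $F\psi$ is the initial value of a fraction. Part 2 of the theorem therefore forces the semigroup to be (2). The following failures thus apply to any construction of it.

**(a) $M$ is never strongly continuous on $(C_b,\|\cdot\|)$.** For $t>0$ we have $M_t(z,\{z\})=0$. Indeed, $X_t=z+ct$ if there is no jump, and $X_t$ has a density conditionally on there being one.

For $n\ge1$, let $I_n=(n-\frac12,n+\frac12)$. By continuity at $t=0$, choose $0<t_n\le1/n$ with $M_{t_n}(n,I_n^c)\le\frac14$. Then choose a tent function $\psi_n$ of height one at $n$, supported in $I_n$, so narrow that $M_{t_n}\psi_n(n)\le\frac14$. The function $\psi=\sum_n\psi_n$ lies in $C_b$, and

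$$\psi(n)-M_{t_n}\psi(n)\ge\tfrac12\quad\text{for all }n.$$

**(b) $M$ need not preserve $C_0$,** the continuous functions vanishing at infinity. Let $k$ be the standard Gaussian density, and take

$$\beta=\sqrt2,\qquad c=1,\qquad F(z)=e^{-z^2/2},\qquad \lambda+\mu(z)=e^{z^2/4}-z .$$

Then (H2) holds, since $\beta k*F=e^{-z^2/4}$. The function $e^{z^2/4}-z$ is positive, convex and tends to infinity at $\pm\infty$. Let $\lambda$ be its minimum, and take the competition coefficient to be $\lambda/\int F$. After a translation that puts the minimum of $\mu$ at $0$, all the assumptions of [FGP] hold.

A Gaussian integration gives

$$\mathcal AF(z)=\sqrt{2/3}\;e^{z^2/6}-e^{-z^2/4}-ze^{-z^2/2},$$

which tends to $+\infty$ as $|z|\to\infty$. So $\mathcal A$ does not even map $C_b^1$ into $C_b$. The continuous function $g=(1-\mathcal AF)^+$ has compact support, and (4) gives

$$1\ge M_2F(z)-F(z)\ge2-\int_0^2M_rg(z)\,dr\quad\text{for all }z.$$

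If every $M_rg$ vanished at infinity, letting $z\to\infty$ would give $1\ge2$ by bounded convergence. Hence $M$ does not preserve $C_0$.
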